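# A short construction of isospectral metrics on five-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schueth's theorem that $S^5$ and $B^6$ carry pairs, and $S^7$ and $B^8$ continuous families, of isospectral nonisometric metrics which differ from the standard metric only on a set of arbitrarily small volume. One formula produces all the examples, in these and all higher dimensions. The metrics are distinguished by a single number, the integral of the squared scalar curvature.

## Introduction

The first isospectral, nonisometric metrics on spheres and balls are due to Szabó [Sz] and Gordon [Go2]. Gordon obtained continuous families on $S^n$ and $B^{n+1}$ for $n\ge8$ by extending her method of torus bundles [Go1] to torus actions which are not free. Schueth [Sch3] then found pairs for $n=5$ and continuous families for $n=7$. She also showed that the metrics can be kept standard on most of the manifold. The full statement is her Theorem 5.3, reproduced as Corollary 5.2 below.

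The examples in [Sch3] come from isospectral pencils of matrices. The families use pencils in $\mathfrak{su}(m)$, and the pairs on $S^5$ use pencils of symmetric $3\times3$ matrices together with the Hopf map. Much of the work lies in proving nonisometry. A genericity condition makes the acting torus maximal in the isometry group, so that any isometry can be made to normalize it. One then determines the possible maps on the orbit space and recovers the pencil from the curvature of the connection. This argument was reused in [GS] and [EW].

Here we prove the same theorem with different metrics, for which none of these steps is needed. The pencil is replaced by two vectors $u,v\in\mathbb C^k$ which are orthonormal for the *real* inner product. The two halves of the proof are then as follows.

- **Isospectrality.** The length of $pu+qv$, for integers $p,q$, does not depend on the pair $(u,v)$, and $\mathrm U(k)$ is transitive on spheres.
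- **Nonisometry.** Splitting the scalar curvature into its even and odd parts gives
$$\int \mathrm{scal}^2=C+\kappa\,\langle iu,v\rangle,\qquad \kappa>0 .$$

For $k=1$ the number $\langle iu,v\rangle$ takes the values $\pm1$, which gives pairs on $S^5$. For $k=2$ it takes all values in $[-1,1]$, which gives families on $S^7$. The members of each family are pairwise nonisometric, and the set on which the metrics are not standard can be shrunk to a neighborhood of an orbit of dimension three (for pairs) or five (for families).

Several ingredients come from earlier work. The isospectrality principle is Gordon's, in the formulation of [Sch3, Theorem 1.6]; we prove the case we need directly. The use of a cutoff function is from [Sch3, §5]. The scalar curvature formula in §2 is a classical case of O'Neill's formulas [Be, Chapter 9]. Scalar curvature was used to distinguish isospectral metrics on products in [GGSWW] and [Sch2], and $\int\mathrm{scal}^2$ was used in [Sch1]. The idea of destroying an isometry by adding suitably invariant data occurs, for conformal factors, in [GS]. What is new, to our knowledge, is the choice of forms in (4) and the resulting nonisometry proof.

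Sections 1 and 2 contain the isospectrality principle and the curvature formula. The examples are defined in Section 3 and shown to be nonisometric in Section 4. Section 5 chooses the cutoff function and concludes. No result from the papers cited above is used in the proofs.

## §1 Isospectrality via a torus action

**1.1 Notation.** Let $k\in\{1,2\}$ and $n\ge 2k+3$. We write
$$\mathbb R^{n+1}=\mathbb R^{n-2k-3}\oplus\mathbb C^k\oplus\mathbb C\oplus\mathbb C,$$
with points $(y,w,z_1,z_2)$.

(i) $M$ is either the unit sphere $S^n$ or the closed unit ball $B^{n+1}$ in this space, and $g_0$ is its standard metric. On the ball, *isospectral* means isospectral for both Dirichlet and Neumann boundary conditions.

(ii) Unless indicated otherwise, norms and integrals refer to $g_0$. For a $2$-form we put $|\omega|^2=\sum_{a<b}\omega(e_a,e_b)^2$ in an orthonormal basis. We write $\langle\cdot,\cdot\rangle$ for the real Euclidean inner product on $\mathbb C^k$.

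(iii) The torus $T=S^1\times S^1$ acts on $M$ by rotating $z_1$ and $z_2$, with generating vector fields $Z_1,Z_2$. The group $\mathrm U(k)$ acts on $w$. These actions commute and preserve $g_0$. Put $G=\mathrm U(k)\times T$.

(iv) Following [Sch3], call a pair $\lambda=(\lambda_1,\lambda_2)$ of smooth real $1$-forms on $M$ *admissible* if both forms are $T$-invariant and vanish on $Z_1$ and $Z_2$. For such a pair set
$$LX=\lambda_1(X)Z_1+\lambda_2(X)Z_2,\qquad g_\lambda(X,X')=g_0(X+LX,\;X'+LX').$$
Since $L^2=0$, the map $\mathrm{Id}+L$ has determinant $1$ and inverse $\mathrm{Id}-L$. Hence $g_\lambda$ is a smooth $T$-invariant metric with the same volume element as $g_0$. It equals $g_0$ wherever $\lambda=0$.

**1.2 Lemma.** *Let $\lambda,\lambda'$ be admissible. Suppose that for each $(p,q)\in\mathbb Z^2$ there is $A\in \mathrm U(k)$ with*
$$A^*(p\lambda_1'+q\lambda_2')=p\lambda_1+q\lambda_2 .$$
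*Then $g_\lambda$ and $g_{\lambda'}$ are isospectral.*

*Proof.* Let $H$ be the complex Sobolev space $H^1(M)$, or $H^1_0(M)$ in the Dirichlet case, and put $D_\lambda(\varphi)=\int_M|d\varphi|_{g_\lambda}^2$. The torus preserves $D_\lambda$, $D_{\lambda'}$ and the $L^2$-norm. So the Fourier decomposition of $H$ into the spaces
$$H_{p,q}=\{\varphi\in H : Z_1\varphi=ip\varphi,\ Z_2\varphi=iq\varphi\}$$
is orthogonal for all three. For $\varphi\in H_{p,q}$ we have
$$|d\varphi|_{g_\lambda}=|d\varphi\circ(\mathrm{Id}-L)|=|d\varphi-i\varphi\,(p\lambda_1+q\lambda_2)|,\tag{1}$$
and likewise for $\lambda'$.

Choose $A$ for $(p,q)$ as in the hypothesis. It is an isometry of $g_0$ commuting with $T$, so $A^*$ maps $H_{p,q}$ bijectively to itself and preserves the $L^2$-norm. By (1), $D_\lambda(A^*\varphi)=D_{\lambda'}(\varphi)$ on $H_{p,q}$. The direct sum of these maps is a linear bijection of $H$ which preserves the $L^2$-norm and carries $D_{\lambda'}$ to $D_\lambda$. By the min-max principle the eigenvalues agree, with multiplicities. ∎

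## §2 The scalar curvature

**2.1 Lemma.** *For every admissible $\lambda$,*
$$\mathrm{scal}(g_\lambda)=\mathrm{scal}(g_0)-\tfrac12|z_1|^2|d\lambda_1|^2-\tfrac12|z_2|^2|d\lambda_2|^2 .\tag{2}$$

This is the Kaluza–Klein formula. We include the verification for completeness.

*Proof.* For a local orthonormal frame $(e_a)$ of any metric $g$, put $\gamma_{abc}=g([e_a,e_b],e_c)$ and $\tau_a=\sum_b\gamma_{abb}$. Koszul's formula reads $g(\nabla_{e_b}e_a,e_c)=-\frac12(\gamma_{abc}+\gamma_{acb}+\gamma_{bca})$. In particular $\operatorname{div}e_a=-\tau_a$ and $\sum_a\nabla_{e_a}e_a=\sum_a\tau_ae_a$. Summing the identity
$$\mathrm{Ric}(X,X)=\operatorname{div}(\nabla_XX)-X(\operatorname{div}X)-\operatorname{tr}\big((\nabla X)^2\big)$$
over $X=e_a$ gives the standard expression
$$\mathrm{scal}(g)=\sum_a\big(2e_a(\tau_a)-\tau_a^2\big)-\tfrac14\sum_{a,b,c}\gamma_{abc}^2-\tfrac12\sum_{a,b,c}\gamma_{abc}\gamma_{acb}.\tag{3}$$

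By continuity it suffices to prove (2) where $z_1z_2\ne0$. Writing $z_j=\rho_je^{i\theta_j}$ identifies this set with $Y\times T$, where $Y\subset M$ is the subset on which $z_1,z_2$ are real and positive. The $\lambda_j$ are pulled back from $Y$, and
$$g_\lambda=h+\sum_{j}\rho_j^2(d\theta_j+\lambda_j)^2,\qquad h=g_0|_Y .$$
Let $X_1,\dots,X_s$ be a local $h$-orthonormal frame on $Y$. Then $e_a=X_a-LX_a$ (for $a\le s$) and $e_{s+j}=Z_j/\rho_j$ (for $j=1,2$) form a $g_\lambda$-orthonormal frame. We have $[e_{s+1},e_{s+2}]=0$ and, for $a,b\le s$,
$$[e_a,e_b]=\sum_{c\le s}h([X_a,X_b],X_c)\,e_c-\sum_j\rho_j\,d\lambda_j(X_a,X_b)\,e_{s+j},$$
$$[e_a,e_{s+j}]=-X_a(\log\rho_j)\,e_{s+j}.$$

Thus all the $\gamma$'s are functions on $Y$, and the only ones depending on $\lambda$ are $\gamma_{a,b,s+j}=-\rho_j\,d\lambda_j(X_a,X_b)$ with $a,b\le s$. These do not enter the $\tau$'s, so the first sum in (3) is independent of $\lambda$. In the third sum they are multiplied by $\gamma_{a,s+j,b}=0$. Their contribution to the middle term is $-\frac12\sum_j\rho_j^2|d\lambda_j|^2$. Comparison with $\lambda=0$ gives (2). ∎

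## §3 Examples

**3.1 Notation.** Where $w\neq0$, write $w=r\xi$ with $r=|w|$ and $\xi\in S^{2k-1}$. Define the $1$-forms
$$\eta=\langle i\xi,d\xi\rangle,\qquad \sigma_x=\langle x,dw\rangle\quad(x\in\mathbb C^k).$$
The form $\eta$ is $\mathrm U(k)$-invariant. The form $\sigma_x$ is closed and real linear in $x$, and $A^*\sigma_{Ax}=\sigma_x$ for $A\in\mathrm U(k)$.

Fix a smooth real $G$-invariant function $f$ on $M$ which vanishes in a neighborhood of $\{w=0\}$. By an *orthonormal pair* we mean $(u,v)\in\mathbb C^k\times\mathbb C^k$ with $|u|=|v|=1$ and $\langle u,v\rangle=0$. For such a pair put
$$\lambda_1=f\cdot\Big(\frac{dr}{r}+\sigma_u\Big),\qquad \lambda_2=f\cdot(\eta+\sigma_v).\tag{4}$$
These forms are smooth on $M$. They are admissible because $f$ is $T$-invariant and the other factors involve only $w$. Let $g_{u,v}$ be the associated metric $g_\lambda$.

**3.2 Proposition.** *The metrics $g_{u,v}$, for all orthonormal pairs $(u,v)$, are mutually isospectral.*

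*Proof.* We have
$$p\lambda_1+q\lambda_2=f\cdot\Big(p\,\frac{dr}r+q\,\eta+\sigma_{pu+qv}\Big).$$
If $(u',v')$ is another orthonormal pair, then $|pu+qv|^2=p^2+q^2=|pu'+qv'|^2$. Hence some $A\in \mathrm U(k)$ maps $pu+qv$ to $pu'+qv'$. Since $A$ preserves $f$, $r$ and $\eta$, Lemma 1.2 applies. ∎

**3.3 Example: pairs on $S^n$ and $B^{n+1}$, $n\ge5$.** Take $k=1$, $u=1$ and $v=\pm i$. Then $\langle iu,v\rangle=\pm1$, and the two metrics are given by
$$\lambda_1+i\lambda_2=f\cdot\Big(\frac{dw}w+dw\Big)\qquad\text{and}\qquad \lambda_1+i\lambda_2=f\cdot\Big(\frac{dw}w+d\bar w\Big).$$

**3.4 Example: families on $S^n$ and $B^{n+1}$, $n\ge7$.** Take $k=2$, $u=(1,0)$ and $v=(i\cos t,\sin t)$ for $t\in[0,\pi]$. The metrics depend smoothly on $t$, and $\langle iu,v\rangle=\cos t$ is strictly decreasing.

## §4 Nonisometry of the examples

**4.1 Proposition.** *There is a constant $C$, independent of the orthonormal pair $(u,v)$, such that*
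$$\int_M\mathrm{scal}(g_{u,v})^2=C+\kappa\,\langle iu,v\rangle,\qquad \kappa=\frac1k\int_M\frac{|z_1z_2|^2}{r^2}\,|df|^2\,|df\wedge dr|^2 .$$

*Proof.* The set $\{w\neq0\}$ has full measure in $M$. It is a warped product $N\times S^{2k-1}$ with metric $g_N+r^2|d\xi|^2$, where $N$ is the hemisphere or half ball of points $(y,r,z_1,z_2)$ with $r>0$. The functions
$$f,\qquad \alpha=|df\wedge dr|^2,\qquad \beta=|df|^2,\qquad |d\eta|^2$$
are $\mathrm U(k)$-invariant, so they are functions on $N$.

Differentiating (4) and using $\sigma_x=\langle\xi,x\rangle\,dr+\langle rx,d\xi\rangle$, we get
$$\begin{aligned}
d\lambda_1&=\big(r^{-1}+\langle\xi,u\rangle\big)\,df\wedge dr+df\wedge\langle ru,d\xi\rangle,\\
d\lambda_2&=\langle\xi,v\rangle\,df\wedge dr+df\wedge\langle i\xi+rv,d\xi\rangle+f\,d\eta .
\end{aligned}$$
In each line the summands are orthogonal, since they have different degrees (zero, one or two) in the spherical variable. The covector $\langle x,d\xi\rangle$ is orthogonal to $df$ and has squared norm $(|x|^2-\langle\xi,x\rangle^2)/r^2$. Therefore
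$$\begin{aligned}
|d\lambda_1|^2&=\alpha\big(r^{-1}+\langle\xi,u\rangle\big)^2+\beta\big(1-\langle\xi,u\rangle^2\big),\\
|d\lambda_2|^2&=\alpha\langle\xi,v\rangle^2+\beta\big(r^{-2}+2r^{-1}\langle i\xi,v\rangle+1-\langle\xi,v\rangle^2\big)+f^2|d\eta|^2 .
\end{aligned}$$

Insert this in (2), and note that $\mathrm{scal}(g_0)$ is constant and $\langle i\xi,v\rangle=-\langle\xi,iv\rangle$. The result is
$$\mathrm{scal}(g_{u,v})=\underbrace{E_0+E_1\langle\xi,u\rangle^2+E_2\langle\xi,v\rangle^2}_{\text{even in }\xi}\;-\;\underbrace{\langle\xi,\;Pu-Q\,iv\rangle}_{\text{odd in }\xi},$$
where $E_0,E_1,E_2$ and
$$P=|z_1|^2\alpha/r,\qquad Q=|z_2|^2\beta/r$$
are bounded functions on $N$ which do not depend on $(u,v)$.

Now square, and average over $\xi\in S^{2k-1}$. The product of the even and odd parts has mean zero. The mean square of the even part does not depend on $(u,v)$, because $\mathrm O(2k)$ acts transitively on orthonormal pairs. The mean square of the odd part is
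$$\frac1{2k}\,|Pu-Q\,iv|^2=\frac{P^2+Q^2}{2k}+\frac{PQ}{k}\,\langle iu,v\rangle .$$
Integrating over $M$ proves the proposition. ∎

Every $g_{u,v}$ has the standard volume element, so the integral in 4.1 is an isometry invariant of $g_{u,v}$. Thus, if $\kappa>0$, the two metrics in 3.3 are not isometric, and no two of the metrics in 3.4 are isometric.

## §5 Metrics which are standard outside a small set

**5.1 Theorem.** *In the notation of 1.1, let $\Omega\subset M$ be any nonempty $G$-invariant open set. Then $M$ carries a pair of metrics if $k=1$ (so $n\geq5$), and a smooth one-parameter family of metrics if $k=2$ (so $n\ge7$), with the following properties:*

1. *They have the standard volume element and equal $g_0$ outside a compact subset of $\Omega$.*
2. *They are isospectral; on the ball they are both Dirichlet and Neumann isospectral.*
3. *They have pairwise different values of $\int\mathrm{scal}^2$. In particular, no two of them are isometric.*

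*Proof.* The set $\Omega'=\Omega\cap\{w\ne0,\ z_1z_2\neq0\}$ is nonempty, open and $G$-invariant. Averaging a nonnegative bump function over $G$ gives a smooth $G$-invariant function $f\not\equiv0$ with compact support in $\Omega'$. Use this $f$ in Example 3.3 or 3.4. Property 1 holds by 1.1(iv), and property 2 is Proposition 3.2.

For property 3 we must show $\kappa>0$. Start at a point where $f\ne0$. Keeping $y$ and $w$ fixed, move $(z_1,z_2)$ along its sphere in $\mathbb C^2$ until $z_1=0$, where $f$ vanishes. Along this path $r$ is constant and $f$ is not. So at some point of the path its velocity $X$ satisfies $df(X)\ne0=dr(X)$.

This point lies in $\operatorname{supp}f\subset\Omega'$, so $z_1z_2\ne0$ and $0<r<1$ there. Also $dr\ne0$ there, since $|dr|^2=1-r^2$ on the sphere and $|dr|^2=1$ on the ball. Hence $df\wedge dr\ne0$ at this point, and the nonnegative integrand defining $\kappa$ is positive there. ∎

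**5.2 Corollary** (Schueth [Sch3, Theorem 5.3]). *Let $m\ge2$ and $\varepsilon>0$, and let $M$ be $S^{2m+1}$ or $B^{2m+2}$. Let $a,b\ge0$, with $a^2+b^2=1$ for the sphere and $a^2+b^2\le1$ for the ball, and put*
$$K=S^{2m-1}_a\times S^1_b\subset M\subset\mathbb R^{2m}\oplus\mathbb R^2 .$$
*Then $K$ has a tubular neighborhood of volume less than $\varepsilon$ such that $M$ carries two isospectral, nonisometric metrics which have the standard volume element and are standard outside that neighborhood. For $m\ge3$ there is a continuous family of such metrics, pairwise nonisometric. On the ball, isospectrality holds for both Dirichlet and Neumann conditions.*

*Proof.* Put $n=2m+1$, and take $k=1$ if $m=2$ and $k=2$ if $m\ge3$. The compact set
$$K=\{\,|y|^2+|w|^2+|z_1|^2=a^2,\ |z_2|=b\,\}$$
is $G$-invariant and has measure zero. Its open $\delta$-neighborhood in $(M,g_0)$ is therefore $G$-invariant, and has volume less than $\varepsilon$ for all small $\delta>0$. Apply Theorem 5.1 to this neighborhood. ∎

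The cases $m=2$ and $m=3$ give the pairs on $S^5$ and $B^6$ and the families on $S^7$ and $B^8$.

**5.3 Remark.** In Theorem 5.1 one may take for $\Omega$ an arbitrarily thin neighborhood of a single $G$-orbit. A principal orbit is a $3$-torus if $k=1$ and is $S^3\times S^1\times S^1$ if $k=2$. Replacing $f$ by a small positive multiple also makes the metrics arbitrarily $C^\infty$-close to $g_0$.
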